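\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand\fd{\mathfrak d}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\fX{\mathfrak X}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\cP{\mathcal P}
\newcommand\bbC{\mathbb C}
\newcommand\bbP{\mathbb P}
\newcommand\bbZ{\mathbb Z}
\newcommand\ext{\Lambda}
\newcommand\uh{U_\hbar(\fg)}
\newcommand\ch{\bbC[[\hbar]]}
\newcommand\eps{\epsilon}
\newcommand\br{\{\cdot,\cdot\}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

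\title{On the existence of flat quantum symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine all finite-dimensional modules $V$ over a complex semisimple Lie algebra $\fg$ whose symmetric algebra has a flat graded deformation as a module algebra over the quantum group of $\fg$.
  They are the modules in which every simple summand is either flat in the sense of Berenstein and Zwicknagl or the adjoint module of a factor of type $A$.
  The same list answers the corresponding questions for the exterior algebra and for Poisson actions on projective space.
  The obstruction comes from Drinfeld's Lagrangian subalgebra at a point which is found by means of the Poincar\'e--Hopf theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A finite-dimensional module $V$ over a complex semisimple Lie algebra $\fg$ deforms to a module over the quantized enveloping algebra, and so does each of its symmetric powers.
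It is a basic problem to decide when the multiplication of the symmetric algebra $S(V)$ can be deformed along with them.
We call $V$ \emph{quantizable} when it can.
Quantum affine spaces, quantum Euclidean spaces and quantum matrices all arise in this way.
The wish to have such an algebra for every $V$, with a view to canonical bases and the decomposition of symmetric powers, is the starting point of the work of Berenstein and Zwicknagl \cite[Problem 0.2]{BerZwi08}.

Rossi-Doria \cite{Ros99} proved that the simple $\fsl_2$-module of dimension four is not quantizable.
Berenstein and Zwicknagl then attached to every $V$ a quadratic algebra $S_q(V)$, with relations read off from the braiding, and called $V$ \emph{flat} when this algebra has the classical Hilbert series.
The flat simple modules were classified by Zwicknagl \cite{Zwi09a}.
Chirvasitu and Tucker-Simmons \cite{ChiTuc14} characterized $S_q(V)$ by a universal commutativity property, and showed that $S_q(V)$ and its exterior counterpart lose the same summands in degree three.

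The theory of $S_q(V)$ concerns one particular choice of relations.
The possible choices are parametrized by power series with coefficients in $\Hom_\fg(\ext^2 V, S^2 V)$, a space which is usually large, and another choice may succeed where this one fails.
Donin \cite{Don97} quantized the adjoint module of $\fsl_n$, which is not flat for $n \ge 3$; he showed in \cite{Don99} that his construction has no analogue in the other types.
Braided tensor products quantize direct sums of flat modules, which are seldom flat themselves \cite{LehZhaZha11}.
The general problem was taken up in \cite{Zwi09b}, where the examples coming from certain Lie bialgebra structures on $\fg \ltimes V$ are classified for simple $\fg$ and $V$.
As far as we know it has remained open, even for simple modules.
For reducible modules it is not clear in advance that a summand of a quantizable module is quantizable, since extra generators allow extra terms in the relations.

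We solve the problem for every semisimple $\fg$ and every finite-dimensional $V$.
The module $V$ is quantizable if and only if each of its simple summands is flat or is the adjoint module of a factor $\fsl_n$.
In particular, the quantum groups of types $G_2$, $F_4$, $E_7$ and $E_8$ act trivially on every graded deformation of a polynomial ring with generators of degree one.

The paper is arranged in the following way.

Section \ref{sec:notation} fixes conventions, defines quantizations, and recalls the list of flat simple modules.

In Section \ref{sec:brackets} we pass from a quantization to an invariant quadratic bracket on $S(V)$ whose Jacobiator is prescribed.
We also show that exterior algebras and projective spaces lead to the same problem.
The arguments in this section are adaptations of known ones.

Section \ref{sec:narrow} contains the obstruction.
Theorem \ref{thm:narrow} says that such a bracket imposes a strong condition on every weight of $V$.
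We do not try to solve the equations for the bracket.
Instead we use the Lagrangian subalgebra that Drinfeld \cite{Dri93} and Lu \cite{Lu97} attach to a point of a space with a Poisson action, at a point lying on a line that joins two weight spaces.
When the weights have multiplicities the point has to be chosen with care, and a suitable one exists because projective space has nonzero Euler characteristic.

In Section \ref{sec:classification} we list the weights that satisfy this condition and deduce the main result, Theorem \ref{thm:main}.
As a consequence, for every module outside the list the collapse in degree three studied in \cite{BerZwi08, ChiTuc14} takes place however the commutation relations are deformed.

\section{Notation and preliminaries}
\label{sec:notation}

\subsection{The Lie algebra}
\label{sec:liealg}

Throughout, $\fg$ is a complex semisimple Lie algebra, $\fh$ is a Cartan subalgebra, $\Delta \supseteq \Delta^+$ are the roots and the positive roots, $\cP$ is the weight lattice and $W$ is the Weyl group.
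We write $G$ for the simply connected group of $\fg$ and $T$ for the maximal torus with Lie algebra $\fh$.
The invariant form $(\cdot \mid \cdot)$ on $\fh^*$ is scaled so that the short roots of each simple factor have square length $2$.

For $\gamma \in \Delta$ we put $d_\gamma = (\gamma \mid \gamma)/2$ and denote the coroot by $H_\gamma$, so that $d_\gamma \, \mu(H_\gamma) = (\mu \mid \gamma)$.
Choose root vectors with $[e_\gamma, e_{-\gamma}] = H_\gamma$.
Let $e_\gamma^* \in \fg^*$ be the functional that equals $1$ on $e_\gamma$ and vanishes on $\fh$ and on the other root vectors.
Elements of $\fh^*$ are extended to $\fg$ by zero on the root spaces.

Modules over $\fg$ are always finite-dimensional.
The weight spaces of $V$ are written $V(\mu)$, and $V_\lambda$ is the simple module of highest weight $\lambda$.
Fundamental weights $\omega_i$ and coordinates $\eps_i$ are as in Bourbaki's tables \cite{Bou68}.

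\subsection{The quantized enveloping algebra}
\label{sec:uqg}

Let $\uh$ be the Drinfeld--Jimbo algebra over $\ch$, with $q = e^\hbar$ and with the comultiplication used in \cite{ChiTuc14}; a general reference is \cite{ChaPre95}.
Each $\fg$-module $V$ is the reduction modulo $\hbar$ of a $\uh$-module $V_\hbar$ which is free over $\ch$.
These modules carry a braiding, which reduces to the flip modulo $\hbar$.

If $\tilde u \in \uh$ lifts $u \in \fg$, then its coproduct minus its opposite coproduct is congruent to $\hbar\,\delta(u)$ modulo $\hbar^2$.
Here
\[
  \delta(u) = [u \otimes 1 + 1 \otimes u, r], \qquad
  r = \sum_{\gamma \in \Delta^+} d_\gamma \,(e_{-\gamma} \otimes e_\gamma - e_\gamma \otimes e_{-\gamma}).
\]
The tensor
\[ \varphi = [r_{12}, r_{13}] + [r_{12}, r_{23}] + [r_{13}, r_{23}] \in \fg^{\otimes 3} \]
is alternating and $\fg$-invariant, and we view it as a trilinear form on $\fg^*$.
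Only the first of the three commutators has terms whose first factor lies in $\fh$.
Collecting those terms gives
\begin{equation}
  \label{eq:phi}
  \varphi(\nu, \cdot, \cdot) = \sum_{\gamma \in \Delta} d_\gamma^2 \, \nu(H_\gamma) \, e_\gamma \otimes e_{-\gamma}
  \qquad \text{for } \nu \in \fh^*.
\end{equation}

\subsection{Quantizations}
\label{sec:quantizations}

\begin{dfn}
  \label{dfn:quantization}
  A \emph{quantization} of $S(V)$ is a graded $\ch$-algebra $A = \bigoplus_{n \ge 0} A_n$ such that:
  \begin{enumerate}[(a)]
  \item each $A_n$ is a $\uh$-module, and the multiplication and unit are module maps;
  \item $A/\hbar A \cong S(V)$ as graded $\fg$-module algebras, with $V$ in degree one;
  \item each $A_n$ is free of finite rank over $\ch$.
  \end{enumerate}
  Quantizations of the exterior algebra $\ext(V)$ are defined in the same way.
  We say that $V$ is \emph{quantizable} if $S(V)$ has a quantization.
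\end{dfn}

A flat graded deformation defined over the local ring of $\bbC[q]$ at $q=1$ gives a quantization in this sense after completion.

\subsection{Flat modules}
\label{sec:flat}

The coboundary operator of $V_\hbar$ is an involution of $V_\hbar \otimes V_\hbar$ that deforms the flip \cite{BerZwi08, ChiTuc14}.
The algebra $S_q(V)$ is the quotient of the tensor algebra of $V_\hbar$ by the ideal generated by the $(-1)$-eigenspace of this involution.
It satisfies conditions (a) and (b) above.
The module $V$ is \emph{flat} if each component of $S_q(V)$ has the classical dimension once $\hbar$ is inverted.
This is equivalent to (c), so flat modules are quantizable.

\begin{thm}[Zwicknagl \cite{Zwi09a}]
  \label{thm:zwicknagl}
  A nontrivial simple module is flat if and only if, after discarding the factors of $\fg$ that act trivially and twisting by an automorphism, it is one of the following:
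  \begin{enumerate}[(a)]
  \item $\bbC^n$, $S^2 \bbC^n$ or $\ext^2 \bbC^n$ for $\fsl_n$;
  \item $\bbC^n$ for $\fso_n$ with $n \ge 5$, or $\bbC^{2n}$ for $\fsp_{2n}$;
  \item a half-spin module for $\fso_{10}$;
  \item a $27$-dimensional simple module for $E_6$;
  \item $\bbC^m \otimes \bbC^n$ for $\fsl_m \oplus \fsl_n$.
  \end{enumerate}
\end{thm}

Twisting by automorphisms accounts for dual modules and for the half-spin modules of $\fso_8$.
Trivial modules are of course flat.

\section{Quantizations and invariant brackets}
\label{sec:brackets}

In this section we replace the existence of a quantization by a necessary condition that involves only $\fg$.

\subsection{The semiclassical limit}
\label{sec:limit}

By a \emph{bracket} on $S(V)$, or on the functions on a $G$-variety, we mean a skew-symmetric biderivation.
Its \emph{Jacobiator} is the triderivation
\[ J(a,b,c) = \{a,\{b,c\}\} + \{b,\{c,a\}\} + \{c,\{a,b\}\}. \]
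A bracket on $S(V)$ is \emph{quadratic} if $\{V,V\} \subseteq S^2 V$.
For $X \in \fg^{\otimes k}$ we write $X \cdot (a_1, \dots, a_k)$ for the result of applying $X$ to $a_1 \otimes \dots \otimes a_k$ and multiplying the factors.

\begin{dfn}
  \label{dfn:brackets}
  A Poisson bracket is \emph{compatible} if
  \begin{equation}
    \label{eq:compatible}
    u\{a,b\} = \{ua,b\} + \{a,ub\} + \delta(u) \cdot (a,b) \qquad \text{for all } u \in \fg.
  \end{equation}
  A \emph{$\varphi$-bracket} is a $\fg$-invariant bracket with $J(a,b,c) = -\varphi \cdot (a,b,c)$.
\end{dfn}

Condition \eqref{eq:compatible} expresses that the standard Poisson--Lie group $G$ acts in a Poisson manner.
The term $\varphi$-bracket and the next lemma are taken from \cite{DonGurShn99}; see also \cite{AleKosMei02}, where these brackets are called quasi-Poisson.

\begin{lem}
  \label{lem:shift}
  Put $\{a,b\}_r = r \cdot (a,b)$.
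  A bracket $\br$ is a $\varphi$-bracket if and only if $\br + \br_r$ is a compatible Poisson bracket.
\end{lem}

\begin{proof}
  The bracket $\br_r$ satisfies \eqref{eq:compatible} by the formula for $\delta$.
  So the sum satisfies \eqref{eq:compatible} exactly when $\br$ is invariant.
  Assume this, write $r = r' \otimes r''$ with the summation suppressed, and expand the Jacobiator of the sum.
  The terms involving both brackets form the cyclic sum of
  \[ (r'a)\bigl(\{r''b,c\} + \{c,r''b\}\bigr) + (r'a)\{b,r''c\} + (r''a)\{b,r'c\}, \]
  which vanishes because $\br$ and $r$ are skew.
  The Jacobiator of $\br_r$ is given by the action of the cyclic sum of $r_{12}r_{23} + r_{13}r_{23}$, and this cyclic sum equals $\varphi$.
  Hence the Jacobiator of $\br + \br_r$ is $J(a,b,c) + \varphi \cdot (a,b,c)$.
\end{proof}

\begin{prop}
  \label{prop:limit}
  Suppose that $A$ satisfies conditions (a) and (b) of Definition \ref{dfn:quantization}, and that $A_1$, $A_2$ and $A_3$ are free over $\ch$.
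  Then $S(V)$ has a compatible quadratic Poisson bracket.
\end{prop}

\begin{proof}
  For $a,b \in V$ choose lifts $\tilde a, \tilde b \in A_1$, and let $\{a,b\} \in S^2 V$ be the reduction of $\hbar^{-1}[\tilde a, \tilde b]$.
  This extends uniquely to a quadratic bracket.
  Commutators are derivations and $A_3$ is free, so the same recipe computes $\{a,b\}$ for $a \in V$ and $b \in S^2 V$.
  Dividing the Jacobi identity for commutators in $A_3$ by $\hbar^2$, we find that $J$ vanishes on generators.
  Therefore $J = 0$.

  For a lift $\tilde u$ of $u \in \fg$ we have, in Sweedler's notation,
  \[
    \tilde u [\tilde a, \tilde b] = [\tilde u_{(1)} \tilde a, \tilde u_{(2)} \tilde b]
    + \bigl( (\tilde u_{(2)} \tilde b)(\tilde u_{(1)} \tilde a) - (\tilde u_{(1)} \tilde b)(\tilde u_{(2)} \tilde a) \bigr).
  \]
  Dividing by $\hbar$ and reducing gives \eqref{eq:compatible} for $a,b \in V$.
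  The difference between the two sides of \eqref{eq:compatible} is a biderivation, so it vanishes identically.
\end{proof}

\subsection{Exterior algebras and projective spaces}
\label{sec:variants}

The next statement is an equivariant form of a familiar property of deformations of Koszul algebras; compare \cite[Chapter 6]{PolPos05}.

\begin{prop}
  \label{prop:exterior}
  The algebra $S(V)$ has a quantization if and only if $\ext(V^*)$ has one.
\end{prop}

\begin{proof}
  Let $A$ be a quantization of $S(V)$ or of $\ext(V)$.
  The part of internal degree $n$ of its reduced bar complex is a finite complex of free $\ch$-modules of finite rank, beginning with $A_1^{\otimes n}$.
  Since $A/\hbar A$ is Koszul, the reduction of this complex is exact except at the first term.
  As $\ch$ is local, the kernel $C_n \subseteq A_1^{\otimes n}$ of the first differential is then a direct summand whose reduction is the classical kernel.
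  The latter is the space of antisymmetric tensors in the case of $S(V)$, and of symmetric tensors in the case of $\ext(V)$.

  The $C_n$ are $\uh$-submodules, and they form a subcoalgebra of the tensor coalgebra of $A_1$.
  The graded dual of this coalgebra is a quantization of $\ext(V^*)$ or of $S(V^*)$, respectively.
\end{proof}

Now let $V \ne 0$, and let $\bbP(V^*)$ be the space of lines in $V^*$.
We use the divergence-free lift of Bondal \cite{Bon93} and Polishchuk \cite{Pol97}.

\begin{prop}
  \label{prop:projective}
  The variety $\bbP(V^*)$ has a compatible Poisson bracket if and only if $S(V)$ has a compatible quadratic Poisson bracket.
\end{prop}

\begin{proof}
  By Lemma \ref{lem:shift} we may work with $\varphi$-brackets.
  A quadratic one descends to $\bbP(V^*)$, so only the other direction needs proof.

  Let $\fX^k = S^k V \otimes \ext^k V^*$ be the space of scale-invariant polynomial $k$-vector fields on $V^*$, and let $E \in \fX^1$ be the Euler field.
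  By the Euler sequence, the $k$-vector fields on $\bbP(V^*)$ are the elements of $\fX^k / (E \wedge \fX^{k-1})$.
  The divergence $\partial$ with respect to a constant volume form is a $G$-equivariant differential, and
  \[ \partial(E \wedge Z) + E \wedge \partial Z = (\dim V)\, Z \qquad \text{for } Z \in \fX^k. \]
  Hence $\ker \partial$ maps isomorphically onto the polyvector fields of $\bbP(V^*)$.
  It is closed under the Schouten bracket, of which $\partial$ is a derivation.
  It also contains the trivector field defined by $\varphi$.
  Indeed, $\fg$ acts by traceless operators, so the divergence of this field comes from the Chevalley--Eilenberg boundary of $\varphi$, which lies in $(\ext^2 \fg)^\fg = 0$.

  Lift a $\varphi$-bracket on $\bbP(V^*)$ to $\ker \partial$.
  The lift is an invariant quadratic bracket.
  The sum of its Jacobiator and the field of $\varphi$ lies in $\ker \partial$ and projects to zero, so it vanishes.
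\end{proof}

\section{Quantizable modules have narrow weights}
\label{sec:narrow}

The obstruction to the existence of a $\varphi$-bracket is expressed by the following condition on a single weight.

\begin{dfn}
  \label{dfn:narrow}
  A weight $\mu \in \cP$ is \emph{narrow} if, whenever $\beta_1, \dots, \beta_k$ are $k \ge 1$ mutually orthogonal roots with $a_j = \mu(H_{\beta_j}) > 0$ for all $j$, one of the following holds:
  \begin{enumerate}[(a)]
  \item $k = 1$ and $a_1 \le 2$;
  \item $k = 2$, $a_1 = a_2 = 1$, and $\beta_1$ and $\beta_2$ have the same length.
  \end{enumerate}
\end{dfn}

This section is devoted to the proof of the next theorem.

\begin{thm}
  \label{thm:narrow}
  If $S(V)$ has a quadratic $\varphi$-bracket, then every weight of $V$ is narrow.
\end{thm}

For the rest of the section we fix such a bracket, and we regard elements of $S(V)$ as functions on $V^*$.

\subsection{The Lagrangian subspace at a point}
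\label{sec:lagrangian}

Equip $\fd = \fg \oplus \fg^*$ with the adjoint and coadjoint actions of $G$ and with the symmetric form
\[ \langle (u,\xi), (u',\xi') \rangle = \xi(u') + \xi'(u). \]
Fix $x \in V^*$.
For $a \in V$ define $\xi_a \in \fg^*$ by $\xi_a(u) = (ua)(x)$.
Call a pair $(u,a) \in \fg \times V$ \emph{admissible} if
\begin{equation}
  \label{eq:admissible}
  \{a,b\}(x) = (ub)(x) \qquad \text{for all } b \in V,
\end{equation}
and put
\[ \fl_x = \{ (u,\xi_a) \mid (u,a) \text{ is admissible} \} \subseteq \fd. \]
This is the Lagrangian subalgebra of Drinfeld \cite{Dri93} and Lu \cite{Lu97}, written in terms of the invariant bracket.
We verify the properties that we need directly.

\begin{lem}
  \label{lem:lagrangian}
  The subspace $\fl_x$ has the following properties.
  \begin{enumerate}[(a)]
  \item $\fl_x^\perp = \fl_x$.
  \item For any three elements $(u_i,\xi_i)$ of $\fl_x$,
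    \[ \varphi(\xi_1,\xi_2,\xi_3) = \xi_1([u_2,u_3]) + \xi_2([u_3,u_1]) + \xi_3([u_1,u_2]). \]
  \item If $g \in G$ and $z \in \bbC^\times$ satisfy $x \circ (zg) = x$, then $\fl_x$ is stable under $g$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) For admissible pairs $(u,a)$ and $(u',a')$ we have $\xi_{a'}(u) = \{a,a'\}(x) = -\xi_a(u')$.
  Thus $\fl_x$ is isotropic.

  Now let $(u',\xi') \in \fl_x^\perp$.
  The functional $(u,a) \mapsto \xi'(u) + (u'a)(x)$ on $\fg \oplus V$ vanishes on the admissible pairs, which are cut out by the linear equations \eqref{eq:admissible}.
  So there is some $a' \in V$ with
  \[ \xi'(u) + (u'a)(x) = (ua')(x) - \{a,a'\}(x) \qquad \text{for all } u \text{ and } a. \]
  Setting $a = 0$ gives $\xi' = \xi_{a'}$, and setting $u = 0$ shows that $(u',a')$ is admissible.

  (b) Let $\xi_i = \xi_{a_i}$ with $(u_i,a_i)$ admissible.
  Both sides of \eqref{eq:admissible} are derivations at $x$ in the variable $b$, so that equation holds for all $b \in S(V)$.
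  Using the invariance of the bracket, we get
  \begin{align*}
    \{a_1,\{a_2,a_3\}\}(x) &= (u_1\{a_2,a_3\})(x) = \{u_1a_2,a_3\}(x) + \{a_2,u_1a_3\}(x) \\
    &= -(u_3u_1a_2)(x) + (u_2u_1a_3)(x).
  \end{align*}
  Summing cyclically,
  \[ J(a_1,a_2,a_3)(x) = -\xi_1([u_2,u_3]) - \xi_2([u_3,u_1]) - \xi_3([u_1,u_2]). \]
  By the definition of a $\varphi$-bracket, the left side is $-\varphi(\xi_1,\xi_2,\xi_3)$.

  (c) Extend $zg$ to an algebra automorphism of $S(V)$.
  It preserves the bracket, because the bracket is invariant and quadratic.
  It also preserves evaluation at $x$, and it conjugates the action of $u \in \fg$ into that of $\Ad_g u$.
  So if $(u,a)$ is admissible then $(\Ad_g u, zga)$ is admissible, and $\xi_{zga} = \xi_a \circ \Ad_g^{-1}$.
\end{proof}

\subsection{Choosing the point}
\label{sec:point}

We look for a point $x$ with a large symmetry group at which $\fl_x$ contains a known element.
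The next lemma allows us to do so regardless of the multiplicities of the weights.

\begin{lem}
  \label{lem:euler}
  Let $M \ne 0$ be a finite-dimensional complex vector space, and let $y \mapsto \Omega_y$ be a homogeneous quadratic map from $M^*$ to the skew bilinear forms on $M$.
  Then there are $y \in M^*$ and $v \in M$ with $y(v) = 1$ and $\Omega_y(v,\cdot) = 0$.
\end{lem}

\begin{proof}
  Identify $M$ and $M^*$ with $\bbC^d$ by means of dual bases.
  For $y \in M^*$ let $\bar y \in M$ have the complex conjugate coordinates.
  On the unit sphere of $M^*$ define
  \[ Y(y) = \Omega_y(\bar y, \cdot) \in M^*. \]
  Since $\Omega_y$ is skew, $Y(y)$ vanishes on $\bar y$; in other words it is orthogonal to $y$ for the standard Hermitian product.
  Moreover $Y(zy) = z^2 \bar z\, Y(y) = z\,Y(y)$ when $|z| = 1$.
  So $Y$ is a horizontal, circle-invariant vector field on the sphere, and it descends to a continuous vector field on $\bbP^{d-1}$.
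  The Euler characteristic of $\bbP^{d-1}$ is $d \ne 0$.
  By the Poincar\'e--Hopf theorem $Y(y) = 0$ for some unit vector $y$, and we take $v = \bar y$.
\end{proof}

\begin{lem}
  \label{lem:point}
  Let $\mu$ be a weight of $V$, let $w \in W$ be an involution with a representative $\dot w \in G$, and put $\nu = \mu - w\mu$.
  Assume that $\nu$ is neither zero nor a root, and that $\mu$ and $w\mu$ are the only weights of $V$ in $\mu + \bbZ\nu$.
  Let $T_0 \subseteq T$ be the kernel of the character $\nu$.
  Then there is a point $x \in V^*$ such that $\fl_x$ is stable under $T_0$ and $\dot w$ and contains $(0,\nu)$.
\end{lem}

\begin{proof}
  For $t \in T_0$ let $\tau_t$ be the operator $\mu(t)^{-1}t$ on $V$.
  The character group of $T_0$ is $\cP/\bbZ\nu$, so the common fixed space of the $\tau_t$ is $V(\mu) \oplus V(w\mu)$.
  The element $\dot w^2 \in T$ acts on $V(\mu)$ by a scalar.
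  Hence some scalar multiple $\sigma$ of the operator $\dot w$ on $V$ satisfies $\sigma^2 = 1$ on $V(\mu)$, and then also on $\sigma V(\mu) = V(w\mu)$.

  Put $M = V(\mu)$.
  For $y \in M^*$ let $x_y \in V^*$ be equal to $y$ on $M$, to $y \circ \sigma$ on $V(w\mu)$, and to zero on the other weight spaces.
  Then $x_y \circ \tau_t = x_y = x_y \circ \sigma$.
  By Lemma \ref{lem:lagrangian}(c), $\fl_{x_y}$ is stable under $T_0$ and $\dot w$ for every $y$.

  Apply Lemma \ref{lem:euler} to
  \[ \Omega_y(v,v') = \{v - \sigma v,\ v' - \sigma v'\}(x_y). \]
  For the resulting $y$ and $v$, set $x = x_y$ and $a = v - \sigma v$.
  We claim that $\{a,b\}(x) = 0$ for all $b \in V$.
  The form $(b',b) \mapsto \{b',b\}(x)$ on $V$ is invariant under $\sigma$ and the $\tau_t$, while $\tau_t a = a$ and $\sigma a = -a$.
  So the claim holds if $b$ has a weight other than $\mu$ and $w\mu$, and also if $b = v' + \sigma v'$ with $v' \in M$.
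  For $b = v' - \sigma v'$ it holds by the choice of $y$ and $v$.
  These vectors span $V$, and the claim follows.

  Thus $(0,a)$ is admissible, and it remains to compute $\xi_a$.
  For $u \in \fh$ we have
  \[ \xi_a(u) = \mu(u)\,y(v) - (w\mu)(u)\,y(v) = \nu(u). \]
  For a root $\gamma$ the vector $e_\gamma a$ lies in $V(\mu+\gamma) + V(w\mu+\gamma)$.
  Since $\gamma \ne \pm\nu$, the functional $x$ vanishes on this space.
  Therefore $\xi_a = \nu$.
\end{proof}

\subsection{Proof of the theorem}

The essential step is an integrality statement.

\begin{prop}
  \label{prop:integrality}
  Let $\mu$ be a weight of $V$, and let $w \in W$ be an involution with $\nu = \mu - w\mu \ne 0$.
  Then
  \begin{equation}
    \label{eq:integrality}
    \frac{2(\beta \mid \nu)}{(\nu \mid \nu)} \in \bbZ
  \end{equation}
  for every root $\beta$ with $w\beta = -\beta$.
\end{prop}

\begin{proof}
  Let $k \ge 0$ be the largest integer for which $\mu + k\nu$ is a weight of $V$.
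  Replacing $\mu$ by $\mu + k\nu$ replaces $\nu$ by $(2k+1)\nu$, and \eqref{eq:integrality} for $(2k+1)\nu$ implies it for $\nu$.
  So we may assume that no $\mu + j\nu$ with $j \ge 1$ is a weight.
  Applying $w$, we see that $\mu$ and $w\mu$ are then the only weights of $V$ in $\mu + \bbZ\nu$.

  Suppose that \eqref{eq:integrality} fails.
  Then $(\beta \mid \nu) \ne 0$, and $\nu$ is not a root.
  Furthermore:
  \begin{enumerate}[(i)]
  \item $0 \notin \beta + \bbZ\nu$;
  \item if $\gamma \in \beta + \bbZ\nu$ and $(\gamma \mid \nu)^2 = (\beta \mid \nu)^2$, then $\gamma = \beta$.
  \end{enumerate}
  Indeed, $\beta = j\nu$ would make the quotient in \eqref{eq:integrality} equal to $2j$, and $(\beta + j\nu \mid \nu) = -(\beta \mid \nu)$ would make it equal to $-j$.

  Let $\fl = \fl_x$ be as in Lemma \ref{lem:point}, and define an operator $D$ on $\fd$ by
  \[ D(u,\xi) = \bigl( \varphi(\nu,\xi,\cdot),\ -\nu([u,\cdot]) \bigr). \]
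  Lemma \ref{lem:lagrangian}(b), with $(0,\nu)$ as the first element, says that $\langle D\fl, \fl \rangle = 0$.
  Since $\fl^\perp = \fl$, it follows that $D\fl \subseteq \fl$.

  The weight space $\fd(\gamma)$ of a root $\gamma$ has the basis $(e_\gamma,0)$, $(0,e_{-\gamma}^*)$.
  By \eqref{eq:phi},
  \begin{equation}
    \label{eq:D}
    D(e_\gamma,0) = -\nu(H_\gamma)\,(0,e_{-\gamma}^*), \qquad
    D(0,e_{-\gamma}^*) = -d_\gamma^2\,\nu(H_\gamma)\,(e_\gamma,0).
  \end{equation}
  So $D^2$ acts on $\fd(\gamma)$ as the scalar $(\gamma \mid \nu)^2$.
  By (i), the $T_0$-isotypic component of $\fd$ that contains $\fd(\beta)$ is the sum of the $\fd(\gamma)$ over the roots $\gamma \in \beta + \bbZ\nu$.
  By (ii), $\fd(\beta)$ is a whole eigenspace of $D^2$ in this component.
  As $\fl$ is stable under $T_0$ and $D$, it is stable under the projection of $\fd$ onto $\fd(\beta)$ along the other weight spaces.

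  Next we show that $\fl \cap \fd(\beta) \ne 0$.
  Otherwise this projection would vanish on $\fl$.
  Then $\fd(-\beta) \subseteq \fl^\perp = \fl$, and applying $\dot w$ gives $\fd(\beta) \subseteq \fl$, which is absurd.

  Hence $\fl \cap \fd(\beta)$ contains an eigenvector $p = (s\,e_\beta,\ s'e_{-\beta}^*)$ of $D$.
  The coefficients in \eqref{eq:D} are nonzero for $\gamma = \beta$, so $ss' \ne 0$.
  Write $\dot w e_\beta = \zeta e_{-\beta}$ with $\zeta \in \bbC^\times$.
  From $\dot w H_\beta = -H_\beta$ we get $\dot w e_{-\beta} = \zeta^{-1} e_\beta$, and therefore $\dot w e_{-\beta}^* = \zeta e_\beta^*$.
  Consequently
  \[
    \langle p, \dot w p \rangle
    = \bigl\langle (s\,e_\beta,\ s'e_{-\beta}^*),\ (s\zeta\, e_{-\beta},\ s'\zeta\, e_\beta^*) \bigr\rangle
    = 2ss'\zeta \ne 0.
  \]
  But $p$ and $\dot w p$ both lie in the isotropic subspace $\fl$.
  This contradiction proves \eqref{eq:integrality}.
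\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:narrow}]
  Let $\mu$ be a weight of $V$, and let $\beta_j$ and $a_j$ be as in Definition \ref{dfn:narrow}.
  Let $w$ be the product of the reflections in the $\beta_j$.
  Then $w\beta_j = -\beta_j$ and $\nu = \sum_i a_i \beta_i$.
  The integer in \eqref{eq:integrality} is positive for $\beta = \beta_j$, so
  \[ 2a_j \, d_{\beta_j} \ge \sum_{i=1}^k a_i^2 \, d_{\beta_i} \qquad \text{for } 1 \le j \le k. \]
  If $k = 1$, this says that $a_1 \le 2$.
  If $k \ge 2$, it gives $2a_j > a_j^2$, so that every $a_j$ is $1$.
  Choosing $j$ with $d_{\beta_j}$ minimal then shows that $k = 2$ and $d_{\beta_1} = d_{\beta_2}$.
\end{proof}

\begin{rem}
  For $\fg = \fsl_2$ the theorem says that no module with a simple summand of dimension at least four has a quadratic $\varphi$-bracket.
  The other summands and all the multiplicities are arbitrary.
\end{rem}

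\section{The classification of quantizable modules}
\label{sec:classification}

We can now state the main result in full.

\begin{thm}
  \label{thm:main}
  Let $\fg$ be a complex semisimple Lie algebra and $V \ne 0$ a finite-dimensional $\fg$-module.
  The following conditions are equivalent.
  \begin{enumerate}[(a)]
  \item $S(V)$ has a quantization.
  \item $\ext(V)$ has a quantization.
  \item $S(V)$ has a compatible quadratic Poisson bracket.
  \item $\bbP(V^*)$ has a compatible Poisson bracket.
  \item Every weight of $V$ is narrow.
  \item Every simple summand of $V$ is trivial, or appears in Theorem \ref{thm:zwicknagl}, or is the adjoint module of a simple factor $\fsl_n$ of $\fg$.
  \end{enumerate}
\end{thm}

Two lemmas are still needed: a computation with root systems, and the construction of the algebras.

\subsection{Narrow weights}
\label{sec:list}

\begin{lem}
  \label{lem:list}
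  If $\lambda \ne 0$ is dominant and narrow, then $V_\lambda$ appears in Theorem \ref{thm:zwicknagl} or is the adjoint module of a simple factor $\fsl_n$.
\end{lem}

\begin{proof}
  By the \emph{value} of a root $\beta$ we mean $\lambda(H_\beta)$.
  Narrowness is invariant under $W$.
  It implies that all values are at most $2$, and that a root orthogonal to a root of value $2$ has value $0$.
  We first take $\fg$ simple, and in the classical types we write $\lambda = \sum_i \lambda_i \eps_i$.

  \emph{Type $A_{n-1}$.}
  We have $\lambda_1 - \lambda_n \le 2$.
  If equality holds, then $\lambda_2 = \dots = \lambda_{n-1}$, so $\lambda$ is $2\omega_1$, $\omega_1 + \omega_{n-1}$ or $2\omega_{n-1}$.
  Otherwise $\lambda = \omega_i$ for some $i$.
  The orthogonal roots $\eps_j - \eps_{n+1-j}$ with $j \le \min(i,n-i)$ have value $1$, so $\min(i,n-i) \le 2$.

  \emph{Type $B_n$, $n \ge 2$.}
  The orthogonal roots $\eps_i$ have values $2\lambda_i$.
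  Hence either $\lambda = \eps_1$, or $n = 2$ and $\lambda = \frac12(\eps_1 + \eps_2)$.
  The second case is the module $\bbC^4$ of $\fsp_4$.

  \emph{Type $C_n$, $n \ge 3$.}
  The orthogonal roots $2\eps_i$ have values $\lambda_i$, so $\lambda$ is $\eps_1$, $2\eps_1$ or $\eps_1 + \eps_2$.
  The roots $\eps_1 \pm \eps_2$ rule out the second weight.
  The roots $2\eps_1$ and $\eps_2 - \eps_3$, which have different lengths, rule out the third.

  \emph{Type $D_n$, $n \ge 4$.}
  Up to an automorphism we may assume that $\lambda_n \ge 0$.
  If $\lambda_1 + \lambda_2 = 2$, then $\eps_1 - \eps_2$ and $\eps_3 \pm \eps_4$ have value $0$, so $\lambda = \eps_1 + \eps_2$.
  This weight is ruled out by the three roots $\eps_1 \pm \eps_3$ and $\eps_2 + \eps_4$.
  If $\lambda_1 + \lambda_2 = 1$, then $\lambda = \eps_1$ or $\lambda = \frac12 \sum_i \eps_i$.
  In the last case $n \le 5$, since otherwise $\eps_1 + \eps_2$, $\eps_3 + \eps_4$ and $\eps_5 + \eps_6$ would all have value $1$.

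  \emph{Types $E_6$, $E_7$, $E_8$.}
  Let $\theta$ be the highest root.
  The roots orthogonal to $\theta$ form a system of type $A_5$, $D_6$ or $E_7$, which spans the hyperplane $\theta^\perp$.
  So if $\theta$ has value $2$, then $\lambda = \theta$.
  But $\theta$ lies in a subsystem of type $D_4$, and we have just seen that roots are not narrow in that type.
  If $\theta$ has value $1$, then $\lambda$ is $\omega_1$ or $\omega_6$ in type $E_6$, or $\omega_7$ in type $E_7$.
  The last weight restricts to $\eps_1$ on the subsystem $D_6$, and it is ruled out by the three roots $\theta$ and $\eps_1 \pm \eps_2$.

  \emph{Type $F_4$.}
  As in type $B_4$, the roots $\eps_1, \dots, \eps_4$ show that every nonzero narrow weight is some $\pm\eps_i$.
  These weights are conjugate under $W$ to $\frac12 \sum_i \eps_i$, so none of them is narrow.

  \emph{Type $G_2$.}
  The six positive roots form three orthogonal pairs, each consisting of a long and a short root.
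  At most one positive root has value $0$, so some pair rules out $\lambda$.

  Finally let $\fg$ be semisimple.
  The component of $\lambda$ in each simple factor is narrow, and there is nothing more to prove if only one component is nonzero.
  Otherwise exactly two are nonzero.
  In each of the two factors no root can have value $2$, and no two orthogonal roots can both have nonzero value.
  The first condition excludes $2\omega_1$, $2\omega_{n-1}$ and $\omega_1 + \omega_{n-1}$ in type $A_{n-1}$, and $\eps_1$ in type $B$.
  The second excludes $\omega_2$ and $\omega_{n-2}$ in type $A_{n-1}$ for $n \ge 4$.
  It also excludes $\eps_1$ in types $C$ and $D$ (use $\eps_1 \pm \eps_2$), the half-spin weights (use $\eps_1 + \eps_2$ and $\eps_3 + \eps_4$), and the two weights of $E_6$ (use $\theta$ and a simple root).
  Only the defining modules of type $A$ and their duals remain, and this is case (e) of Theorem \ref{thm:zwicknagl}.
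\end{proof}

\subsection{Proof of the theorem}

The constructions in the next lemma are all known.

\begin{lem}
  \label{lem:existence}
  A module that satisfies condition (f) of Theorem \ref{thm:main} is quantizable.
\end{lem}

\begin{proof}
  A flat simple module is quantized by $S_q(V)$.
  The adjoint module of $\fsl_n$ was quantized by Donin \cite{Don97}.
  One obtains the algebra from the reflection equation algebra, which is a quantization of $S(\mathfrak{gl}_n)$, by setting the quantum trace equal to zero.
  The quantum trace is central and invariant, and its reduction is not a zero divisor, so the quotient is again free over $\ch$.
  We let the other simple factors of $\fg$ act trivially.

  Now let $A$ and $A'$ be quantizations of $S(V)$ and $S(V')$.
  Multiply in $A \otimes A'$ by using the braiding to move $A'$ past $A$.
  This braided tensor product is a graded $\uh$-module algebra; see \cite[\S 9.2]{Maj95}, and \cite{LehZhaZha11} for its use in the present context.
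  Its components are free, and its reduction is $S(V) \otimes S(V') = S(V \oplus V')$.
  Hence a direct sum of quantizable modules is quantizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Proposition \ref{prop:limit} shows that (a) implies (c).
  Lemma \ref{lem:shift} and Theorem \ref{thm:narrow} show that (c) implies (e).
  Applying Lemma \ref{lem:list} to the highest weight of each simple summand, we see that (e) implies (f), and (f) implies (a) by Lemma \ref{lem:existence}.

  Conditions (c) and (d) are equivalent by Proposition \ref{prop:projective}.
  By Proposition \ref{prop:exterior}, (b) holds if and only if $V^*$ is quantizable.
  Since (e) is unchanged when $V$ is replaced by $V^*$, this is equivalent to the other conditions.
\end{proof}

\subsection{Consequences}
\label{sec:consequences}

The first corollary is read off from condition (f).

\begin{cor}
  \label{cor:summands}
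  \leavevmode
  \begin{enumerate}[(a)]
  \item Every submodule of a quantizable module is quantizable.
  \item The only simple modules that are quantizable but not flat are the adjoint modules of factors $\fsl_n$ with $n \ge 3$.
  \item If $\fg$ has type $G_2$, $F_4$, $E_7$ or $E_8$, then only trivial modules are quantizable, and every Poisson action of the standard Poisson--Lie group $G$ on a projective space is trivial.
  \end{enumerate}
\end{cor}

The second shows that the collapse of the quantum symmetric cube is not an effect of the particular relations chosen in \cite{BerZwi08}.

\begin{cor}
  \label{cor:cubes}
  Suppose that $V$ does not satisfy condition (f) of Theorem \ref{thm:main}.
  Let $R \subseteq V_\hbar \otimes V_\hbar$ be any $\uh$-submodule which is a direct summand over $\ch$ and reduces to $\ext^2 V$.
  Then the degree three component of $A = T(V_\hbar)/\langle R \rangle$ has rank strictly less than $\dim S^3 V$.
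\end{cor}

\begin{proof}
  We have $A/\hbar A = S(V)$, and $A_1$ and $A_2$ are free.
  If the rank of $A_3$ were $\dim S^3 V$, then $A_3$ would be free as well.
  Proposition \ref{prop:limit} would then give condition (c) of the theorem.
\end{proof}

\begin{rem}
  \label{rem:filtered}
  Passing to associated graded algebras, we see that equivariant quantum Weyl, Clifford and enveloping algebras with a Poincar\'e--Birkhoff--Witt basis can be built only on the modules of Theorem \ref{thm:main}.
  If $\fg$ is simple and not of type $A$, then the space of generators of such an algebra never contains the adjoint module.
\end{rem}

\begin{rem}
  \label{rem:bialgebras}
  Let $\fg$ be simple.
  Every Lie bialgebra structure on $\fg$ is the coboundary of some $r' \in \ext^2 \fg$, and the tensor attached to $r'$ as in \S \ref{sec:uqg} is $c\,\varphi$ for a scalar $c$.
  If the structure is not triangular, then $c \ne 0$, and multiplication by $\sqrt{c}$ turns $\varphi$-brackets into $c\,\varphi$-brackets.
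  So conditions (c)--(f) of Theorem \ref{thm:main} are equivalent for every such structure, and in particular for all those of Belavin and Drinfeld.
  By the proof of Proposition \ref{prop:limit}, their quantum groups give no further quantizable modules.
\end{rem}

\begin{rem}
  \label{rem:scope}
  It is essential that the generators have degree one.
  For instance, the quantized coordinate ring of the big cell in one of the flag varieties of $G_2$ is a $U_\hbar(\fsl_2)$-equivariant flat deformation of $S(V_{3\omega_1} \oplus \bbC)$, but the invariant generator has degree two.
  Also, Theorem \ref{thm:main} is a statement about deformations over $\ch$.
  We make no claim about deformations defined only over a ramified extension of $\ch$, or about algebras that exist only for special numerical values of $q$.
\end{rem}

\end{document}
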